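\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}

\title[Circle actions and homotopy commutativity]{Circle actions and homotopy commutativity in quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Hasui, Kishimoto, Tong and Tsutaya which determines the quasitoric manifolds with homotopy commutative loop spaces. Their parity condition on the characteristic matrix says that certain circles of rotations of $S^7$ are contractible in $\SO(8)$. Contracting these circles yields homotopy commutativity directly, and a circle which does not contract yields a nontrivial Whitehead product.
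\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ}, is a closed $2d$-manifold with a locally standard $T^d$-action whose orbit space is a simple polytope. It can be rebuilt from this polytope and an integer matrix, called the characteristic matrix. So every homotopy invariant property of the manifold amounts to some condition on these two data, and one would like to make the condition explicit.

This paper is about the homotopy commutativity of the loop space. Ganea \cite{G} showed that $\C P^3$ is the only complex projective space with this property, and Hasui, Kishimoto, Tong and Tsutaya \cite{HKTT} settled the question for all quasitoric manifolds. Our purpose is to give a simpler proof of their theorem. We write $E_3$ for the $3\times 3$ identity matrix, and we list the $4n$ facets of the product of $3$-simplices $(\Delta^3)^n$ factor by factor.

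\begin{theorem}[{\cite[Theorem 1.1]{HKTT}}]
  \label{main}
  Let $M$ be a quasitoric manifold over a simple polytope $P$ with characteristic matrix $A$. Then $\Omega M$ is homotopy commutative if and only if $P=(\Delta^3)^n$ for some $n$ and $A$ is equivalent to a matrix
  \begin{equation}
    \label{matrix}
    \begin{pmatrix}
      E_3&a_{11}&&a_{12}&&&a_{1n}\\
      &a_{21}&E_3&a_{22}&&&a_{2n}\\
      &\vdots&&\vdots&\ddots&&\vdots\\
      &a_{n1}&&a_{n2}&&E_3&a_{nn}
    \end{pmatrix}
  \end{equation}
  whose blocks $a_{ij}\in\Z^3$ satisfy
  \begin{equation}
    \label{condition}
    a_{ii}={}^t(1,1,1)\quad\text{and}\quad(1,1,1)a_{ij}\equiv 0\mod 2\quad(i\ne j).
  \end{equation}
\end{theorem}

We make three comments on the proof. First, the main step in \cite{HKTT}, which contains the only earlier proof known to us, is the parity condition in \eqref{condition}. There the problem is reduced to finitely many Whitehead products by a loop space decomposition and two results on Samelson products. These Whitehead products are then computed by extending the method of Barratt, James and Stein \cite{BJS}. This takes the cohomology ring of $M$, regular sequences, two successive cofibers, Ganea's fiber-cofiber theorem, relative Whitehead products and a theorem of James on relative homotopy groups. We use none of these. A quasitoric manifold over $(\Delta^3)^n$ is a quotient $M=(S^7)^n/T^n$, and the parity condition says that each circle in $T^n$ bounds a disk $h\colon D^2\to\SO(8)^n$. The formula
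\[
  (t,z)\mapsto[h(t)z]
\]
then defines a map $S^2\times(S^7)^n\to M$, and such maps show that the groups $[X,\Omega M]$ have commuting generators. The same construction, read backwards, proves that the parity condition is necessary.

Second, apart from the construction of quasitoric manifolds and basic algebraic topology, we quote only the following classical facts.
\begin{enumerate}
  \item[(A)] Whitehead products are adjoint to Samelson products up to sign, so they vanish in a space whose loop space is homotopy commutative \cite{Sa}.
  \item[(B)] For $k\ge 1$, the sphere $S^k$ is an H-space exactly when $k=1,3,7$ \cite{Ad}.
  \item[(C)] The $J$-homomorphism $\pi_1(\SO(8))\to\pi_9(S^8)$ sends the generator of $\pi_1(\SO(8))\cong\Z/2$ to the sixfold suspension of the Hopf map $S^3\to S^2$, which is essential \cite{W}.
\end{enumerate}
The proof in \cite{HKTT} also uses (A), (B) and the nontriviality of the suspended Hopf map.

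Third, several ideas are borrowed. The plan of identifying $P$ through its minimal nonfaces and the application of (B) are from \cite[Section 2]{HKTT}. We replace the Sullivan model used there by a product of two Chern classes, and we recast a cup product argument given there as a statement about degree. The normalization of matrices in Lemma \ref{normal form} is that of \cite[Section 4]{HKTT}; see also \cite{CMS}. The link between Whitehead products in sphere bundles and the $J$-homomorphism is due to James and Whitehead \cite{JW}, and is related to H-splittings of loop spaces in \cite{BBS}. Lie group actions were used to extend maps from wedges to products by Siegel \cite{Si} and Lang \cite{L} in the study of Gottlieb groups; see \cite{GM} for projective spaces. The Hopf map also appears in the recent calculation of Whitehead products with classes of degree two in Davis--Januszkiewicz spaces \cite{PTV}.

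Section \ref{Minimal nonfaces} fixes notation and shows that the polytope has to be $(\Delta^3)^n$. Section \ref{Circle actions} translates Whitehead products with elements of $\pi_2(M)$ into an extension problem for circle actions, and solves it for $S^7$. Section \ref{Products} completes the proof of Theorem \ref{main}.

%%%%% Section 2 %%%%%

\section{Minimal nonfaces}\label{Minimal nonfaces}

In this section, we present a quasitoric manifold as a torus quotient, and we determine its polytope under the assumption that its Whitehead products vanish.

Let $P$ be a simple polytope of dimension $d\ge 1$ with facets $F_1,\ldots,F_m$. As usual, polytopes are taken up to combinatorial equivalence. Let $K$ be the simplicial complex of all $\sigma\subset[m]=\{1,\ldots,m\}$ with $\bigcap_{i\in\sigma}F_i\ne\emptyset$, which determines $P$. A characteristic matrix over $P$ is a $d\times m$ integer matrix $A$ such that, for each vertex of $P$, the columns indexed by the facets through that vertex form a basis of $\Z^d$. Equivalence of characteristic matrices is generated by left multiplication by $\mathrm{GL}_d(\Z)$, sign changes of columns, and the column permutations induced by automorphisms of $P$.

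Put $L=\ker(A\colon\Z^m\to\Z^d)$, and let $T\subset(S^1)^m$ be the subtorus with $\pi_1(T)=L$. Thus $w\in L$ is represented by the loop
\[
  S^1\to T,\quad t\mapsto t^w=(t^{w_1},\ldots,t^{w_m}).
\]
The torus $T$ acts coordinatewise on the moment-angle complex
\[
  Z=\bigl\{z\in(D^2)^m\bigm|\{i:|z_i|<1\}\in K\bigr\},
\]
which we base at $*=(1,\ldots,1)$. The action is free, and the quasitoric manifold with characteristic matrix $A$ is homeomorphic to $M=Z/T$; see \cite{DJ} and \cite[Section 7.3]{BP}. So the projection $q\colon Z\to M$ is a principal $T$-bundle.

For the cell structure $D^2=e^0\cup e^1\cup e^2$, the subcomplex $Z$ contains the $3$-skeleton of $(D^2)^m$, so it is $2$-connected. Hence the boundary map $\pi_2(M)\to\pi_1(T)=L$ is an isomorphism. Let
\[
  \alpha_w\colon S^2=D^2/S^1\to M
\]
represent the class corresponding to $w\in L$. This means that a based lift $D^2\to Z$ of $\alpha_w$ restricts on $S^1$ to a loop in the fiber $T$ homotopic to $t\mapsto t^w$.

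For based maps $f\colon Y\to W$ and $f'\colon Y'\to W$ from finite complexes, we write $f\perp f'$, as in \cite{O}, if $(f,f')\colon Y\vee Y'\to W$ extends over $Y\times Y'$. This depends only on the homotopy classes of $f$ and $f'$. When $Y$ and $Y'$ are spheres, it means that the Whitehead product $[f,f']$ is zero.

A minimal nonface is a set $I\subset[m]$ which is not in $K$ although its proper subsets are. Then $|I|\ge 2$, and we have a sphere $S_I=\partial\bigl((D^2)^I\bigr)\cong S^{2|I|-1}$ and maps
\[
  S_I\xrightarrow{\iota_I}Z\xrightarrow{p_I}S_I,\qquad p_I\iota_I=1,
\]
where $\iota_I$ sets the coordinates outside $I$ equal to $1$ and $p_I$ forgets them. Since $q$ is injective on homotopy groups, the vanishing of all Whitehead products in $M$ implies
\begin{equation}
  \label{perp}
  \iota_I\perp\iota_J\quad\text{for all minimal nonfaces }I,J.
\end{equation}

\begin{lemma}
  \label{vertex}
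  For each $i\in[m]$, some minimal nonface contains $i$, and some $w\in L$ has $w_i\ne 0$.
\end{lemma}

\begin{proof}
  Choose a vertex of $P$ outside $F_i$, and let $\sigma\in K$ index the facets through it. Then $\sigma\cup\{i\}\notin K$, and a minimal nonface inside $\sigma\cup\{i\}$ must contain $i$. To get $w$, write the $i$-th column of $A$ in the basis of columns indexed by $\sigma$.
\end{proof}

\begin{lemma}
  \label{four}
  If all Whitehead products in $M$ vanish, then every minimal nonface $I$ has four elements.
\end{lemma}

\begin{proof}
  By \eqref{perp}, $(\iota_I,\iota_I)$ extends to a map $S_I\times S_I\to Z$, whose composite with $p_I$ makes $S_I$ an H-space. So $|I|$ is $2$ or $4$ by (B).

  Suppose $I=\{i,j\}$. A group is never a union of two proper subgroups, so Lemma \ref{vertex} gives $w\in L$ with $w_iw_j\ne 0$. Let $\xi_k=(Z\times\C)/T$ be the line bundle over $M$ for which $T$ acts on $\C$ through its $k$-th coordinate. Then $\alpha_w^*\xi_k$ has clutching function $t^{w_k}$, so $\alpha_w^*c_1(\xi_k)=w_kx$ for a generator $x\in H^2(S^2;\Z)$. The coordinates $(z_i,z_j)$ define a nowhere zero section of $\xi_i\oplus\xi_j$, so $c_1(\xi_i)c_1(\xi_j)=0$. But an extension $S^2\times S^2\to M$ of $(\alpha_w,\alpha_w)$ pulls this class back to
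  \[
    w_iw_j(x\times 1+1\times x)^2=2w_iw_j\,x\times x\ne 0,
  \]
  a contradiction.
\end{proof}

\begin{lemma}
  \label{disjoint}
  If all Whitehead products in $M$ vanish, then distinct minimal nonfaces $I,J$ are disjoint.
\end{lemma}

\begin{proof}
  Neither of $I,J$ contains the other, so each of $p_I\iota_J$ and $p_J\iota_I$ has a constant coordinate. These maps to spheres are therefore not onto, and hence are null-homotopic. By \eqref{perp}, there is an extension $\mu$ of $(\iota_I,\iota_J)$, and the composite
  \[
    S_I\times S_J\xrightarrow{\mu}Z\xrightarrow{(p_I,p_J)}S_I\times S_J
  \]
  is homotopic to the inclusion on $S_I\vee S_J$. It thus fixes the two generators of the cohomology ring, so it has degree one and is onto. If there were $i\in I\cap J$, its image would lie in the proper subset $\{(x,y)\mid x_i=y_i\}$.
\end{proof}

These three lemmas identify the polytope.

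\begin{proposition}
  \label{polytope}
  If all Whitehead products in $M$ vanish, then $P=(\Delta^3)^n$ for some $n$.
\end{proposition}

\begin{proof}
  By Lemmas \ref{vertex}, \ref{four} and \ref{disjoint}, the minimal nonfaces partition $[m]$ into sets of four elements. A simplicial complex is determined by its minimal nonfaces, so $K$ is a join of copies of $\partial\Delta^3$. This is the complex of a product of $3$-simplices.
\end{proof}

%%%%% Section 3 %%%%%

\section{Circle actions and Whitehead products}\label{Circle actions}

In this section, we express the relation $\alpha_w\perp qf$ in terms of the action of the circle $t\mapsto t^w$ on $Z$, and we derive the parity condition from it.

\begin{lemma}
  \label{extension}
  Let $f\colon Y\to Z$ be a based map from a simply-connected finite complex, and let $w\in L$. Then $\alpha_w\perp qf$ if and only if the map
  \begin{equation}
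    \label{action}
    S^1\times Y\to Z,\quad(t,y)\mapsto t^wf(y)
  \end{equation}
  extends over $D^2\times Y$.
\end{lemma}

\begin{proof}
  Let $F\colon D^2\times Y\to Z$ extend \eqref{action}. For $t\in S^1$ we have $qF(t,y)=qf(y)$, so $qF$ descends to a map $S^2\times Y\to M$. Its restriction to $Y$ is $qf$, and its restriction to $S^2$ is homotopic to $\alpha_w$ because $F(t,*)=t^w$ for $t\in S^1$.

  Conversely, let $S^2\times Y\to M$ extend $(\alpha_w,qf)$. Since $D^2\times Y$ deformation retracts onto $\{1\}\times Y$, the composite $D^2\times Y\to S^2\times Y\to M$ has a lift $F\colon D^2\times Y\to Z$ with $F(1,y)=f(y)$. For $t\in S^1$, the points $F(t,y)$ and $f(y)$ lie in the same fiber, so
  \[
    F(t,y)=g(t,y)f(y)
  \]
  for a map $g\colon S^1\times Y\to T$. As $F(-,*)$ lifts $\alpha_w$, the loop $g(-,*)$ represents $w$. Since $Y$ is simply-connected and $T$ is aspherical, $g$ is homotopic to $(t,y)\mapsto t^w$. Thus \eqref{action} is homotopic to $F|_{S^1\times Y}$, and so it extends over $D^2\times Y$.
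\end{proof}

Radial projection identifies $\partial\bigl((D^2)^4\bigr)$ with the unit sphere $S^7\subset\C^4$, and it commutes with the action of $(S^1)^4$. We make this identification from now on.

\begin{lemma}
  \label{rotation}
  For $u\in\Z^4$, the map $\rho\colon S^1\times S^7\to S^7$ given by $\rho(t,x)=t^ux$ extends over $D^2\times S^7$ if and only if $u_1+u_2+u_3+u_4$ is even.
\end{lemma}

\begin{proof}
  A full rotation of any one coordinate generates $\pi_1(\SO(8))\cong\Z/2$, so the loop $t\mapsto t^u$ represents $u_1+u_2+u_3+u_4$ modulo $2$. If this sum is even, the loop extends to $h\colon D^2\to\SO(8)$, and $(t,x)\mapsto h(t)x$ extends $\rho$.

  The image of the loop under the $J$-homomorphism is, by definition, the Hopf construction
  \[
    S^1\star S^7\to\Sigma S^7,\quad[t,x,s]\mapsto[\rho(t,x),s],
  \]
  where $\star$ is the join and $\Sigma$ is the unreduced suspension. If $\rho$ extends over $D^2\times S^7$, the same formula extends this map over the contractible space $D^2\star S^7$. So the sum is even by (C).
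\end{proof}

For $P=(\Delta^3)^n$, the minimal nonfaces are the blocks $I_k=\{4k-3,\ldots,4k\}$ for $k=1,\ldots,n$, and
\[
  Z=S_{I_1}\times\cdots\times S_{I_n}=(S^7)^n.
\]
We call $w\in\Z^{4n}$ \emph{even} if $\sum_{i\in I_k}w_i$ is even for every $k$.

\begin{proposition}
  \label{criterion}
  Let $P=(\Delta^3)^n$ and $w\in L$. If $w$ is even, then $\alpha_w\perp q$. Otherwise, $[\alpha_w,q\iota_{I_k}]\ne 0$ for some $k$.
\end{proposition}

\begin{proof}
  If $w$ is even, Lemma \ref{rotation} extends $(t,z)\mapsto t^wz$ over $D^2\times Z$ factor by factor, and Lemma \ref{extension} with $f=1_Z$ gives $\alpha_w\perp q$. If $[\alpha_w,q\iota_{I_k}]=0$, then $(t,x)\mapsto t^w\iota_{I_k}(x)$ extends over $D^2\times S_{I_k}$ by Lemma \ref{extension}. Composing with $p_{I_k}$ and applying Lemma \ref{rotation}, we find that $\sum_{i\in I_k}w_i$ is even.
\end{proof}

%%%%% Section 4 %%%%%

\section{Products of $3$-simplices}\label{Products}

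In this section, we show that evenness of the elements of $L$ suffices for homotopy commutativity, and we match it with \eqref{condition}. Theorem \ref{main} then follows.

\begin{proposition}
  \label{commutative}
  If $P=(\Delta^3)^n$ and every element of $L$ is even, then $\Omega M$ is homotopy commutative.
\end{proposition}

\begin{proof}
  We show that the group $G=[X,\Omega M]$ is abelian for every based space $X$. The case $X=\Omega M\times\Omega M$ gives the statement.

  For $f\colon Y\to M$, let $G_f\subset G$ be the image of $[X,\Omega Y]$. If $f\perp f'$, then an extension $Y\times Y'\to M$ of $(f,f')$ induces a homomorphism
  \[
    [X,\Omega Y]\times[X,\Omega Y']\to G,
  \]
  so $G_f$ and $G_{f'}$ commute elementwise. Now for all $v,w\in L$ we have
  \[
    q\perp q,\qquad\alpha_v\perp\alpha_w,\qquad\alpha_w\perp q.
  \]
  The first relation holds because $Z=(S^7)^n$ is an H-space, the second because $\pi_3(M)\cong\pi_3(Z)=0$, and the third by Proposition \ref{criterion}. It remains to see that $G_q$ and the subgroups $G_{\alpha_w}$ generate $G$.

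  The homotopy fibration $Z\xrightarrow{q}M\xrightarrow{c}BT$ shows that $G_q$ is the kernel of the homomorphism $G\to[X,\Omega BT]$. A basis $w^1,\ldots,w^n$ of $L$ identifies $BT$ with $(\C P^\infty)^n$ so that $c\alpha_{w^k}$ is homotopic to the inclusion of the bottom cell of the $k$-th factor. Since the composite $S^1\to\Omega S^2\to\Omega\C P^\infty$ is a homotopy equivalence, $G_{\alpha_{w^k}}$ maps onto the $k$-th factor of $[X,\Omega BT]=[X,\Omega\C P^\infty]^n$. So these subgroups, together with $G_q$, generate $G$.
\end{proof}

\begin{lemma}
  \label{normal form}
  A characteristic matrix $A$ over $(\Delta^3)^n$ is equivalent to a matrix \eqref{matrix} satisfying \eqref{condition} if and only if every element of $\ker A$ is even.
\end{lemma}

\begin{proof}
  The condition on $\ker A$ is invariant under equivalence: row operations preserve the kernel, sign changes preserve parities, and automorphisms of the polytope permute the minimal nonfaces $I_k$.

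  The facets other than $F_4,F_8,\ldots,F_{4n}$ meet in a vertex, so row operations bring $A$ to the shape \eqref{matrix}. For $r=1,2,3$, exchanging $F_{4(i-1)+r}$ for $F_{4i}$ gives another vertex, whose determinant is the $r$-th entry of $a_{ii}$ up to sign. This entry is therefore $\pm 1$. If it is $-1$, we change the sign of its row and of the column $4(i-1)+r$. So we may assume $a_{ii}={}^t(1,1,1)$ for all $i$.

  The kernel of any such matrix has a basis $w^1,\ldots,w^n$ in which the $i$-th block of $w^j$ consists of $-a_{ij}$ followed by the Kronecker delta $\delta_{ij}$. The sum over this block is $-2$ for $i=j$ and $-(1,1,1)a_{ij}$ for $i\ne j$. Hence all elements of the kernel are even exactly when \eqref{condition} holds.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
  If $\Omega M$ is homotopy commutative, then all Whitehead products in $M$ vanish by (A). So $P=(\Delta^3)^n$ by Proposition \ref{polytope}, every element of $L$ is even by Proposition \ref{criterion}, and $A$ is equivalent to a matrix of the required form by Lemma \ref{normal form}. Conversely, if $P$ and $A$ are as in the theorem, then every element of $L$ is even by Lemma \ref{normal form}, and $\Omega M$ is homotopy commutative by Proposition \ref{commutative}.
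\end{proof}

\end{document}
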